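# Optimally estimating the mean from the median, range and/or quartiles when the outcome distribution is unknown

Claude

*Autonomous unpublished manuscript*

## Abstract

Many clinical studies report a median with the range or the quartiles, and meta-analysis must convert these numbers to a mean. The optimal conversion weights depend on the shape of the outcome distribution. Existing methods assume this shape or choose it from a parametric list, and their bias under a wrong choice does not average out across studies. In this article, we determine when the shape can be learned from the reported summaries themselves. The studies share an unknown shape but have their own means and standard deviations, which may be dependent. We prove that any three order statistics, at any single sample size, identify the shape and the overall mean, provided that the shape has an exponential moment and one tail lighter than exponential, and the study effects have finite moments. Two order statistics do not suffice. As a consequence, the optimal weights can be estimated consistently in all three standard reporting scenarios. We also find how many large studies are needed. With bounded study effects and sample size $n$, the critical number is $(283/256)^n$ for the five-number summary and $(5/4)^n$ for the median with the range, up to subexponential factors. For the median with the quartiles, no exponential number is enough.

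**Keywords:** Five-number summary, identification, meta-analysis, optimal weight, order statistics, random effects, skewed data

## 1 Introduction

Meta-analysis of a continuous outcome usually starts from study means. For studies that report only a median with the extremes or the quartiles, Hozo et al. [1], Wan et al. [2] and Bland [3] proposed simple conversion formulas. Luo et al. [4] then derived the weights that minimize the mean squared error for normal data. Recent work has refined this theory for a known distribution [5–7].

Medians, however, are often reported because the data are skewed. The current remedies are to fit a parametric family or a Box–Cox transformation to each summary [8,9], or to screen the summaries for skewness [10]. None of them provides a consistent estimate of the overall mean under an unknown shape. One summary clearly cannot reveal the shape. A meta-analysis has many summaries, but each comes with its own unknown location and scale, and it is not evident that they can be pooled for this purpose.

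In this article, we show that they can, and we quantify the cost. Theorem 1 states that three order statistics identify the shape in the location–scale random-effects model. Theorem 2 gives data-driven weights that converge to the optimal weights for the true shape. Theorem 3 gives the exact exponential rate at which the number of studies must grow with their size. Section 2 describes these results, and the appendices contain the formal statements and proofs.

## 2 Mean estimation

Following [4], let $n=4Q+1$, so that the minimum $a$, first quartile $q_1$, median $m$, third quartile $q_3$ and maximum $b$ are order statistics. The three reporting scenarios are
$$\mathcal S_1=\{a,m,b;n\},\qquad \mathcal S_2=\{q_1,m,q_3;n\},\qquad \mathcal S_3=\{a,q_1,m,q_3,b;n\}.$$
Suppose that there are $K$ studies, and that the observations in study $k$ are
$$X_{ki}=\mu_k+\sigma_kZ_{ki},\qquad i=1,\dots,n. \tag{1}$$
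The $Z_{ki}$ are independent with a common distribution $F$, called the *shape*, which has mean 0 and variance 1. The effects $(\mu_k,\sigma_k)$ are independent of the $Z_{ki}$ and have an unknown distribution $G$ on $\mathbb R\times(0,\infty)$. The overall mean is $\theta=E(X_{ki})$. We observe only the vector $\mathbf y_k$ of reported order statistics, whose law is denoted by $\mathcal L(F,G)$.

### 2.1 Existing methods

#### 2.1.1 Optimal weights for a known shape

Let $\boldsymbol\alpha(F)$ and $\Sigma(F)$ be the mean vector and covariance matrix of the reported order statistics of a sample from $F$. The best linear unbiased estimator of $\mu_k$ is $\mathbf w(F)^\top\mathbf y_k$, where [11]
$$\mathbf w(F)=\arg\min\{\mathbf w^\top\Sigma(F)\mathbf w:\ \mathbf w^\top\mathbf 1=1,\ \mathbf w^\top\boldsymbol\alpha(F)=0\}. \tag{2}$$
For normal $F$, these are the exact optimal weights of Luo et al. [4,7]. Any fixed weights that sum to one have bias $\sigma_k\mathbf w^\top\boldsymbol\alpha(F)$. This bias has the same sign in every study, so pooling does not remove it.

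#### 2.1.2 Deconvolution from order statistics

The closest theoretical results come from econometrics and concern model (1) with a constant scale. Kotlarski [12] identified this model from two unordered observations, and Athey and Haile [13] asked whether two order statistics suffice. Cho et al. [14] proved that they do when $F$ is bounded below and has an exponentially decaying density. Y. Luo [15] treated unbounded $F$ with regular tails thinner than Gaussian, by conditioning on a large gap. Luo, Sang and Xiao [16] allowed a nonadditive scalar effect, using three consecutive order statistics and injectivity assumptions.

These results do not cover meta-analysis, where the ranks are not consecutive and both location and scale vary. The random scale is the main obstacle. A large gap may now indicate either extreme observations or a study with a large $\sigma_k$.

### 2.2 Improved methods

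#### 2.2.1 Identification of the shape

Let $\mathcal E$ be the class of continuous distributions with mean 0, variance 1 and $Ee^{\varepsilon|Z|}<\infty$ for some $\varepsilon>0$. We say that $F$ *has a light tail* if $Ee^{tZ}$ is finite for all $t<0$, or for all $t>0$. This holds for the normal distribution and for every member of $\mathcal E$ that is bounded on one side. It therefore covers the gamma and beta distributions and the Weibull distributions with shape parameter at least 1. Log-normal outcomes are covered on the log scale.

Theorem 1 in Appendix 2 shows that **if $F\in\mathcal E$ has a light tail and $G$ has finite moments, then the joint law of any three order statistics determines $F$ and all moments of $G$.** In particular, it determines $\theta$ in each of the three scenarios. No density, regular tail behavior or injectivity condition is required. The study means and standard deviations may be unbounded and arbitrarily dependent.

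The proof weights each study by the $d$th power of its reported range. This weight is the product of $\sigma_k^d$ and a function of the $Z_{ki}$, so it preserves their independence. For a suitable sequence of powers, the effect of the scale reduces to a single constant. We then apply a second, exponential weight to the relative position of the median. The response of the median to this weight reveals its cumulant generating function. When one tail is exponential, the second step is replaced by an argument related to those of [14,15].

#### 2.2.2 Adaptive optimal weights

Let $\hat{\mathcal L}_K$ be the empirical distribution of $\mathbf y_1,\dots,\mathbf y_K$. Let $\Delta$ be the $L^2$ distance between characteristic functions under the standard normal measure. For $t=1,2,\dots$, fix a countable, weakly dense subset $\mathcal A_t$ of the pairs $(F,G)$ for which $F$ has mean 0, variance 1 and $Ee^{|Z|/t}\le2$. Take the smallest $t$ such that some member of $\mathcal A_t$ satisfies
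$$\Delta\{\mathcal L(F,G),\hat{\mathcal L}_K\}\le 2K^{-1/4},$$
and let $(\hat F,\hat G)$ be the first such member. If there is none, let $\hat F$ be normal. Choosing the least complex model that fits follows Donoho [17]. We propose the estimators
$$\hat\mu_k=\mathbf w(\hat F)^\top\mathbf y_k,\qquad \hat\theta=\frac1K\sum_{k=1}^K\hat\mu_k. \tag{3}$$
Theorem 2 shows that $\mathbf w(\hat F)\to\mathbf w(F)$ as $K\to\infty$ with $n$ fixed. The converted means are thus asymptotically as accurate as the best linear unbiased estimators with $F$ known, and $\hat\theta$ is consistent. The study effects may even be deterministic. Once $F$ has been estimated at one sample size, (2) supplies weights for every other sample size.

#### 2.2.3 The number of studies required

Now let $n$ grow. The reported levels $p$ form the set $\{0,\frac12,1\}$, $\{\frac14,\frac12,\frac34\}$ or $\{0,\frac14,\frac12,\frac34,1\}$. Define
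$$I(p,u)=p\log\frac pu+(1-p)\log\frac{1-p}{1-u},\qquad I^*=\sup_{0<u<1}\min_pI(p,u).$$
Theorem 3 shows that the critical number of studies is $e^{nI^*}$. Below it, no method is consistent, even if $G$ is known. Exponential lower bounds of this kind are known for auction data [18,19]. Here we obtain the exact rate and attain it with unknown location and scale effects.

The estimator that attains it is explicit. Let $\ell_k$ be the minimum of study $k$ in $\mathcal S_1$, and its first quartile in $\mathcal S_3$. For $0<u<1$, let $p(u)$ be a reported level that minimizes $I(p,u)$, and put
$$k(u)=\big\lceil K\min\{n^{-1},e^{-nI(p(u),u)}\}\big\rceil.$$
If $u\ge p(u)$, let $Y(u)$ be the $k(u)$th largest of the $K$ statistics reported at level $p(u)$. Let $\hat\xi(u)$ be the $\lceil K/n\rceil$th smallest of the ratios $\{Y(u)-\ell_k\}/(m_k-\ell_k)$. If $u<p(u)$, interchange "largest" and "smallest". The estimator is again a weighted combination:
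$$\hat\theta=\frac1K\sum_{k=1}^K\{(1-\hat\zeta)\ell_k+\hat\zeta m_k\},\qquad \hat\zeta=\int_{1/\sqrt n}^{1-1/\sqrt n}\hat\xi(u)\,du. \tag{4}$$
This result needs only a finite mean, so heavy right tails are allowed.

## 3 An example with skewed data

Consider exponential data with mean and standard deviation 1 in scenario $\mathcal S_2$, and let $n$ be large. The quartiles are close to $\log(4/3)$, $\log2$ and $\log4$. The weights of Luo et al. approach $(0.35,0.30,0.35)$ and give the value $0.794$. Their bias is $-0.21$ standard deviations, whatever the number of studies.

The statistics $q_1$, $m-q_1$ and $q_3-m$ are independent, with approximate variances $1/(3n)$, $2/(3n)$ and $2/n$. Solving (2) gives the limiting weights $(0.11,0.38,0.51)$, which are unbiased. For each fixed $n$, estimator (3) learns the correct weights without being told that the data are exponential. Theorem 3 shows that, in this scenario, no method can do so for all shapes unless $K$ grows faster than exponentially in $n$.

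## 4 Conclusion

The normality assumption in mean conversion can be replaced by the assumption of a common unknown shape. The summaries that studies already report identify this shape, and hence the optimal weights. For large studies, the information accumulates very slowly. Shape assumptions or reported means therefore remain necessary for a meta-analysis of a few large studies. Table 1 collects the results.

**Table 1.** Estimating the mean under different scenarios.

| | $\mathcal S_1$ | $\mathcal S_2$ | $\mathcal S_3$ |
|---|---|---|---|
| Known shape | Equation (2) | Equation (2) | Equation (2) |
| Unknown shape, fixed $n$ | Equation (3) | Equation (3) | Equation (3) |
| Unknown shape, large $n$ | Equation (4) | – | Equation (4) |
| Critical number of studies | $(5/4)^n$ | Superexponential | $(283/256)^n$ |

Some questions remain. Theorem 1 does not treat shapes in $\mathcal E$ with two exponential tails, such as the logistic. Theorem 3 attains the critical rate only for bounded study effects. We give no convergence rate or efficient algorithm for (3), and we have not studied the estimators by simulation.

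## Appendix 1. Some preliminary results

Fix ranks $1\le i<j<l\le n$ and $F\in\mathcal E$. The quantile function $\xi$ of $F$ is strictly increasing. Write
$$(A,M,B)=(Z_{(i)},Z_{(j)},Z_{(l)})=(\xi(U),\xi(V),\xi(W)),$$
where $(U,V,W)$ has density
$$p(u,v,w)\propto u^{i-1}(v-u)^{j-i-1}(w-v)^{l-j-1}(1-w)^{n-l},\qquad 0<u<v<w<1.$$
Put $R=B-A$, $D=M-A$ and $T=D/R\in[0,1]$. For integers $d\ge0$, let $r_d=E(R^{d+1})/E(R^d)$.

For $0\le\tau\le d$, let $P_{d,\tau}$ be the probability measure with density proportional to $\omega=R^de^{\tau T}$. Its expectation is $E_{d,\tau}$, and we omit $\tau$ when it is zero. As a function of $(A,M,B)$, the weight satisfies
$$\partial_A\log\omega\le-\frac dR,\qquad \partial_M\log\omega=\frac\tau R,\qquad \partial_B\log\omega\ge\frac{d-\tau}R. \tag{5}$$

Finally, let $\beta\sim\mathrm{Beta}(j-i,l-j)$ and $\Lambda(x)=\log Ee^{x\xi(\beta)}$. This function is analytic and strictly convex near zero. It determines the law of $\xi(\beta)$, and hence $\xi$, because $\beta$ has a positive density. The positive constants $C$ and $c$ below do not depend on $d$.

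### Lemma 1

*The sequence $r_d$ is nondecreasing. For $d\ge1$,*
$$\|R\|_d\le Cd,\qquad \|R\|_d\le r_d\le\|R\|_{2d}^2/\|R\|_d\le Cd^2.$$

**Proof.** Monotonicity follows from the Cauchy–Schwarz inequality. The first bound holds because $R$ has an exponential moment. For the others, use $E(R^d)=r_0\cdots r_{d-1}$, $E(R^{2d})/E(R^d)\ge r_d^d$ and $\|R\|_d\ge E(R)$. ∎

### Lemma 2

*(i) For some $\varepsilon>0$, $\sup_dE_de^{\varepsilon|M|}<\infty$.*

*(ii) Let $d\to\infty$ along a sequence. Suppose that $s=s_d>0$ and a constant $L>1$ satisfy*
$$(s/L)^d\le e^{-d}E(R^d),\qquad P_d(R>Ls)\le e^{-d}. \tag{6}$$
*There is $\gamma_0>0$ such that, if $0\le\tau\le\gamma_0s$ and $\tau=o(d)$, then $E_{d,\tau}(M^2)$ is bounded. Moreover, the event $\mathcal G=\{s/L\le R\le Ls\}$ has $P_{d,\tau}$-probability tending to one.*

*(iii) If also $s=o(d)$, then $E_{d,\tau}(M)-E_{d,\tau}\{\Lambda'(\tau/R)1_{\mathcal G}\}\to0$.*

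**Proof.** (i), (ii) We first show that, for $\psi\ge0$ and $\tau\le\gamma_0s$,
$$E\{\omega\,\psi(M);R\ge s/L\}\le C\,E(\omega)\int_0^1\psi(\xi(v))e^{\gamma_0L|\xi(v)|}dv. \tag{7}$$
Bound $p(u,v,w)$ by $Cu^{i-1}(1-w)^{n-l}$, and substitute $(u',w')=(u/4,(3+w)/4)$. By (5), this increases both $\omega$ and $R$. Next, replace $v$ inside $\omega$ by any $v'\in[3/8,5/8]$. By (5), this changes $\omega$ by a factor of at most $Ce^{\gamma_0L|\xi(v)|}$. On the resulting region, $p(u',v',w')\ge c\,u'^{\,i-1}(1-w')^{n-l}$. Averaging over $v'$ gives (7).

When $\tau=0$, the same argument needs neither the restriction on $R$ nor the exponential factor. This proves (i).

For small $\gamma_0$, (7) bounds the contribution of $\{R\ge s/L\}$ to $E_{d,\tau}(M^2)$. By (6), the remaining contribution is at most $e^{\tau-d}E(M^2)$. Also $P_{d,\tau}(\mathcal G^c)\le e^\tau P_d(\mathcal G^c)\le2e^{\tau-d}$.

(iii) Fix $w_0<w_1<1$ and put $\delta=\xi(w_1)-\xi(w_0)>0$. On $\{W\le w_0,R\le Ls\}$, substitute $w'=w_1+(1-w_1)w/2$. The Jacobian is constant, and $p$ loses at most a constant factor. By (5), $\omega$ gains a factor of at least $\{1+\delta/(Ls)\}^{d-\tau}$, which tends to infinity. Hence $W\to1$ in $P_{d,\tau}$-probability. The symmetric substitution gives $U\to0$.

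Given $(U,W)=(u,w)$, the density of $V$ on $(u,w)$ is proportional to
$$(v-u)^{j-i-1}(w-v)^{l-j-1}e^{x\xi(v)},\qquad x=\tau/R.$$
As $(u,w)\to(0,1)$, the corresponding mean of $\xi(V)$ tends to $\Lambda'(x)$, uniformly for $0\le x\le\gamma_0L$. The bound on $E_{d,\tau}(M^2)$ controls the exceptional events. ∎

In what follows, a tilde refers to a second model $(\tilde F,\tilde G)$. Variables inside $\tilde E$ belong to that model.

### Lemma 3

*Suppose that $F,\tilde F\in\mathcal E$, that $G$ has finite moments, and that the two models give the same law to $(X_{(i)},X_{(j)},X_{(l)})$. Then $\tilde G$ has finite moments. Moreover, there are numbers $c_e>0$ and $\eta(e,k)$, with $\eta(e,0)=1$, such that*
$$\tilde E(hY^k)=\sum_{t=0}^k\binom kt c_{e+t}\,\eta(e+t,k-t)\,E(hY^t) \tag{8}$$
*for all integers $e,k\ge0$, for $Y=A$ or $M$, and for $h=R^e\psi(T)$ with $\psi$ bounded.*

**Proof.** The observed range is a product of the independent positive variables $\tilde\sigma$ and $\tilde R$, so $\tilde\sigma$ has finite moments. So does $\tilde\mu=X_{(j)}-\tilde\sigma\tilde M$.

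Put $g(e,k)=E(\sigma^e\mu^k)$. The expectation of $\sigma^eh\,(\mu+\sigma Y)^k$ is determined by the observed law. Therefore
$$\sum_t\binom kt g(e+t,k-t)E(hY^t)=\sum_t\binom kt\tilde g(e+t,k-t)\tilde E(hY^t). \tag{9}$$
This is a triangular system for the $\tilde E(hY^k)$, with diagonal entries $\tilde g(e+k,0)>0$. Define $f(e,k)$ recursively by
$$g(e,k)=\sum_t\binom kt\tilde g(e+t,k-t)f(e,t).$$
Using $\binom kq\binom qt=\binom kt\binom{k-t}{q-t}$, we see that the numbers $\sum_t\binom ktf(e+t,k-t)E(hY^t)$ solve the system. Take $c_e=f(e,0)=g(e,0)/\tilde g(e,0)$ and $\eta(e,k)=f(e,k)/c_e$. ∎

In particular, $\tilde E(R^d)=c_dE(R^d)$, and we write
$$\kappa_d=c_{d+1}/c_d=\tilde r_d/r_d.$$

## Appendix 2. Theoretical results of the proposed estimators

### Theorem 1

*Fix $n$ and ranks $1\le i<j<l\le n$.*

*(i) Let $F,\tilde F\in\mathcal E$. Suppose that $F$ has a light tail and that $G$ has finite moments of all orders. If $(F,G)$ and $(\tilde F,\tilde G)$ give the same law to $(X_{(i)},X_{(j)},X_{(l)})$, then $\tilde F=F$, and $\tilde G$ has the same moments as $G$. In particular, $\tilde\theta=\theta$.*

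*(ii) The conclusion is false for two order statistics. For every $n\ge3$, there are two models satisfying these assumptions that give the same law to $(X_{(1)},X_{(2)})$ but have different overall means.*

**Proof.** (i) It suffices to find $\kappa>0$ such that
$$\tilde\Lambda(x)-\Lambda(\kappa x)\ \text{ is linear near zero.} \tag{10}$$
Indeed, $\tilde\xi-\kappa\xi$ is then constant, and standardization gives $\tilde F=F$. Equation (9) with $h=R^e$ then gives $\tilde g(e,k)=g(e,k)$ for all $e$, by induction on $k$.

We begin with the choice of $d$. By Lemma 1, $\log(r_k\tilde r_k)$ is nondecreasing and increases by $O(\log N)$ over $0\le k\le N$. Hence there is $d=d(N)\in[N/4,N/2]$ such that the increase over $[d,d+\sqrt N]$ is $O(N^{-1/2}\log N)$. As $N\to\infty$, for every fixed $q\ge0$,
$$r_{d+q}/r_d\to1,\qquad \tilde r_{d+q}/\tilde r_d\to1,\qquad c_{d+q}/(c_d\kappa_d^q)\to1. \tag{11}$$
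We use these values of $d$ and pass to subsequences as needed.

***Case 1:*** *$\liminf_k r_k\tilde r_k/k^2=0$.* This case uses no light-tail assumption, so the two models play symmetric roles.

*Step 1: verifying (6).* Let $N\to\infty$ through the record minima of $r_N\tilde r_N/N^2$. For $1\le k\le N$, we have $r_k\tilde r_k\ge(k/N)^2r_N\tilde r_N$. Since $\tilde r_k\le\tilde r_N$, this gives $r_k\ge(k/N)^2r_N$. In particular, $r_N\le16r_d$. Markov's inequality gives
$$P_d(R>Lr_d)\le\frac{E(R^{2d})}{E(R^d)(Lr_d)^d}\le(16/L)^d.$$
Using $r_N\le CN^2$, we also obtain
$$E(R^d)\ge r_0\,r_N^{d-1}\{(d-1)!/N^{d-1}\}^2\ge(cr_d)^d.$$
Thus (6) holds with $s=r_d$ and a large $L$. It holds likewise for $\tilde F$ with $s=\tilde r_d$.

*Step 2: bounding $\kappa_d$.* By symmetry, assume $r_d\le\tilde r_d$. Then $r_d=o(d)$. Fix a small $\gamma>0$ and put $\tau=\gamma r_d$. Equation (8), with $h=R^de^{\tau T}$ and $k=0,1$, gives
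$$\tilde E_{d,\tau}(M)=\eta(d,1)+\kappa_dE_{d,\tau}(M).$$
The same identity holds at $\tau=0$, with the same constants. Subtracting,
$$\tilde E_{d,\tau}(M)-\tilde E_d(M)=\kappa_d\{E_{d,\tau}(M)-E_d(M)\}. \tag{12}$$
The left side is bounded by Lemma 2(ii). By Lemma 2(iii), the difference in braces is at least $\Lambda'(\gamma/L)-\Lambda'(0)+o(1)$, which is bounded away from zero. Hence $\kappa_d$ is bounded, and we may assume $\kappa_d\to\kappa\in[1,\infty)$. This limit does not involve $\gamma$. Now $\tilde r_d=o(d)$, so Lemma 2(iii) applies to both models.

*Step 3: passing to the limit.* By (8) with $k=0$,
$$\tilde E_{d,\tau}\{(R/\tilde r_d)^q\}=\frac{c_{d+q}}{c_d\kappa_d^q}\,E_{d,\tau}\{(R/r_d)^q\}.$$
By the Cauchy–Schwarz inequality, (6) and (11), the part of either moment that comes from outside $[1/L,L]$ is $O(e^{\tau-d/2})$. Along a subsequence, the two normalized ranges therefore converge to laws on $[1/L,L]$ with equal moments. Call the common limit $\pi_\gamma$. Lemma 2(iii) and (12) give
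$$\int\varphi(\gamma/z)\,\pi_\gamma(dz)=0,\qquad \varphi(x)=\tilde\Lambda'(x/\kappa)-\tilde\Lambda'(0)-\kappa\{\Lambda'(x)-\Lambda'(0)\}.$$
This holds for every small $\gamma$. If the analytic function $\varphi$ were not identically zero, it would have a strict constant sign on some interval $(0,\delta)$. Taking $\gamma<\delta/L$ would give a contradiction. Hence $\varphi\equiv0$, which is (10).

***Case 2:*** *$r_k\tilde r_k\ge ck^2$ for all $k\ge1$.* Multiplying these inequalities gives $\|R\|_k\|\tilde R\|_k\ge ck^2$. By Lemma 1, all of $\|R\|_k$, $\|\tilde R\|_k$, $r_k$ and $\tilde r_k$ are of exact order $k$. Thus $\kappa_k$ is bounded away from zero and infinity, and we may assume $\kappa_d\to\kappa$. After a reflection if necessary, the light tail of $F$ is the left one.

*Step 1: exponential moments.* Choose $\varepsilon>0$ with $(\varepsilon d)^d\le E(R^d)$, and put $S=\max(B,\varepsilon d)$. Writing $A^-=\max(-A,0)$, we have
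$$R^d\le(S+A^-)^d\le S^de^{A^-/\varepsilon}.$$
The ratio $U/W$ is a beta variable independent of $W$, so $A$ is stochastically increasing in $B$. Chebyshev's covariance inequality gives
$$E(R^de^{tA^-})\le E(S^d)\,Ee^{(t+1/\varepsilon)A^-},\qquad t>0.$$
Also $P(A\le0\mid B)\ge P\{U/W\le F(0)\}>0$, so $E(B^+)^d\le CE(R^d)$. It follows that $E(S^d)\le CE(R^d)$, and
$$\sup_dE_de^{tA^-}<\infty\quad\text{for every }t>0. \tag{13}$$
Together with Lemma 2(i), this gives $(A,M)$ a uniformly bounded exponential moment under $P_d$. For the second model, (8) gives
$$\tilde E_d(D^q)=(c_{d+q}/c_d)E_d(D^q)\le C^qE_d(D^q).$$
By Lemma 2(i) and $A=M-D$, the same conclusion holds under $\tilde P_d$.

*Step 2: limit laws.* This step applies to both models. Along a subsequence, $(A,M)$ converges under $P_d$ to some $(A_0,M_0)$, and all moments converge. The density $dP_{d+1}/dP_d=R/r_d$ has variance $r_{d+1}/r_d-1\to0$. By (11), the limit is therefore the same under $P_{d+q}$ for each fixed $q$.

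Since $R/r_d\to1$ and $A$ is tight, $B\to\infty$ in probability. Hence $F$ is unbounded above and $W\to1$. Under $P_d$, the ratio $(V-U)/(W-U)$ has the law of $\beta$ and is independent of $(U,W)$. Put $U_0=F(A_0)<1$. Then $F(M_0)=U_0+(1-U_0)\beta$, with $\beta$ independent of $A_0$. This variable has no atoms, so almost surely
$$M_0=\xi\{U_0+(1-U_0)\beta\}. \tag{14}$$
For $0<\delta<1$, the substitution $u\mapsto\delta u$ increases $R$ and shows that $P_d(U\le\delta)\ge\delta^i$. Hence
$$P(U_0\le\delta)>0\quad\text{for every }\delta>0. \tag{15}$$

*Step 3: removing the scale.* Apply (8) with $h=R^dD^q$ and $Y=A$:
$$\tilde E_d(D^qA^k)=\sum_{t=0}^k\binom kt\frac{c_{d+q+t}}{c_d}\,\eta(d+q+t,k-t)\,E_d(D^qA^t). \tag{16}$$
First take $q=0$ and replace $d$ by $d+q'$. The term $t=0$ is $\eta(d+q',k)$. Induction on $k$ shows that it converges to a limit $\eta_k$ that does not depend on $q'$. With $D_0=M_0-A_0$, the limit of (16) is
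$$\tilde E(D_0^qA_0^k)=\sum_t\binom kt\eta_{k-t}\,E\{(\kappa D_0)^q(\kappa A_0)^t\}.$$
Define $\Psi(x,y)=Ee^{\kappa(xA_0+yM_0)}$ and $\tilde\Psi(x,y)=\tilde Ee^{xA_0+yM_0}$. The last display says that $\tilde\Psi/\Psi$ is a power series in $x+y$ alone. Both functions are analytic near the origin, so there
$$\tilde\Psi(x,y)\,\Psi(x+y,0)=\Psi(x,y)\,\tilde\Psi(x+y,0). \tag{17}$$
An identity of this cross-product form is also the starting point of [14].

*Step 4: removing the location.* Fix a small $y<0$. By (14),
$$\Psi(x,y)=E\{e^{\kappa xA_0}J_y(U_0)\},\qquad J_y(u)=Ee^{\kappa y\xi(u+(1-u)\beta)}.$$
As $u\downarrow0$, $J_y(u)$ increases to $e^{\Lambda(\kappa y)}<\infty$. The same statements hold for $\tilde\Psi$, with $\kappa$ replaced by 1.

By (13), $\Psi(x,0)$ is finite for all $x\le0$. We claim the same for $\tilde\Psi(x,0)$. Otherwise, its interval of convergence has a finite left endpoint $x_0<0$. Rewrite (17) as
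$$\tilde\Psi(x,0)=\tilde\Psi(x-y,y)\,\Psi(x,0)/\Psi(x-y,y).$$
The right side is analytic at every real $x\in(x_0+y,0]$, so it continues the left side analytically across $x_0$. This is impossible, because the Laplace transform of a positive measure is singular at a finite endpoint of its interval of convergence [20, Chapter II, Theorem 5b]. The claim follows, and (17) extends to all $x\le0$.

By (15), weighting by $e^{\kappa xA_0}$ makes $U_0\to0$ in probability as $x\to-\infty$. Thus $\Psi(x,y)/\Psi(x,0)\to e^{\Lambda(\kappa y)}$, and similarly $\tilde\Psi(x,y)/\tilde\Psi(x,0)\to e^{\tilde\Lambda(y)}$. With $\rho(x)=\log\{\tilde\Psi(x,0)/\Psi(x,0)\}$, equation (17) gives
$$\tilde\Lambda(y)-\Lambda(\kappa y)=\lim_{x\to-\infty}\{\rho(x+y)-\rho(x)\}.$$
The right side is additive in $y$ for small negative $y$. The left side is analytic, so it is linear. This proves (10), and hence part (i).

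(ii) We use unstandardized shapes, since standardization can be absorbed into $G$. Let $E_1,E_2$ be independent unit exponentials.

In the first model, let $Z$ be uniform on $(0,1)$, $\mu=0$ and $\sigma\sim\mathrm{Gamma}(n+1,1)$. Then $(X_{(1)},X_{(2)}-X_{(1)})$ has the law of $(E_1,E_2)$.

In the second, let $Z$ be unit exponential and $\sigma=n-1$. Let $\mu$ be zero with probability $1-1/n$ and unit exponential otherwise. The same pair now has the law of $(\mu+(1-1/n)E_1,E_2)$. Multiplying Laplace transforms shows that its first coordinate is unit exponential.

The two laws agree, but the overall means are $(n+1)/2$ and $n-1+1/n$. These differ for $n\ge3$. ∎

### Theorem 2

*Fix $n$ and one of the three scenarios. Suppose that $F\in\mathcal E$ has a light tail. Let $(\mu_k,\sigma_k)$ be any sequence whose empirical distributions $G_K$ are tight in $\mathbb R\times(0,\infty)$ and have bounded moments of each order. For the estimators (3), the following hold almost surely as $K\to\infty$:*

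*(i) $\hat F\to F$ weakly and $\mathbf w(\hat F)\to\mathbf w(F)$.*

*(ii) $K^{-1}\sum_k(\hat\mu_k-\mu_k)^2/\sigma_k^2\to\mathbf w(F)^\top\Sigma(F)\mathbf w(F)$.*

*(iii) $\hat\theta-K^{-1}\sum_k\mu_k\to0$.*

*In particular, $\hat\theta\to\theta$ when the effects are independent draws from a distribution $G$ with finite moments.*

**Proof.** (i) The distance $\Delta$ metrizes weak convergence, and $\mathcal L$ is weakly continuous in $(F,G)$. The variable $\Delta\{\hat{\mathcal L}_K,\mathcal L(F,G_K)\}$ has mean at most $K^{-1/2}$. Changing one study changes it by at most $2/K$. By the bounded differences inequality and the Borel–Cantelli lemma, it is eventually at most $K^{-1/4}$.

Choose an integer $t_0$ with $Ee^{|Z|/t_0}\le2$. By density, some member of $\mathcal A_{t_0}$ eventually meets the fitting criterion. Hence, for large $K$,
$$\int e^{|z|/t_0}d\hat F(z)\le2,\qquad \Delta\{\mathcal L(\hat F,\hat G),\mathcal L(F,G_K)\}\le3K^{-1/4}.$$

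From any subsequence, extract a further one along which $G_K\to G$ and $\hat F\to\tilde F$. The limit $G$ has finite moments, and $\tilde F$ is standardized and has an exponential moment. Also $\mathcal L(\hat F,\hat G)\to\mathcal L(F,G)$. Since $\tilde F$ is nondegenerate, tightness of the observed range implies tightness of $\sigma$ under $\hat G$. Tightness of $\mu$ follows.

We may thus assume that $\hat G\to\tilde G$ on $\mathbb R\times[0,\infty)$, with $\mathcal L(\tilde F,\tilde G)=\mathcal L(F,G)$. This law gives probability zero to ties, so $\tilde F$ is continuous and $\tilde\sigma>0$. Theorem 1 gives $\tilde F=F$. Hence $\hat F\to F$.

The uniform exponential bound gives $\boldsymbol\alpha(\hat F)\to\boldsymbol\alpha(F)$ and $\Sigma(\hat F)\to\Sigma(F)$. For two support points $x<y$ of $F$, the support of the reported vector contains all vectors $(x,\dots,x,y,\dots,y)$, including the two constant ones. These span the space affinely, so $\Sigma(F)$ is positive definite. Moreover, $\boldsymbol\alpha(F)$ is not proportional to $\mathbf 1$. The solution of (2) is therefore unique and continuous at $(\boldsymbol\alpha(F),\Sigma(F))$.

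(ii), (iii) Write $\mathbf y_k=\mu_k\mathbf 1+\sigma_k\mathbf z_k$. Then $\hat\mu_k-\mu_k=\sigma_k\mathbf w(\hat F)^\top\mathbf z_k$. Part (ii) follows from (i) and the strong law for $\mathbf z_k\mathbf z_k^\top$. Since $\sum_k\sigma_k^2/k^2<\infty$, Kolmogorov's strong law gives $K^{-1}\sum_k\sigma_k\{\mathbf z_k-\boldsymbol\alpha(F)\}\to0$. Part (iii) follows because $\mathbf w(\hat F)^\top\boldsymbol\alpha(F)\to0$. ∎

### Theorem 3

*Suppose that $F$, not necessarily standardized, has a finite mean and a continuous, strictly increasing quantile function $\xi$ on $(0,1)$. Let the effects be independent draws from a distribution $G$ with finite means. Let $n\to\infty$ with $n^{-1}\log K\to\lambda<\infty$.*

*(i) In scenarios $\mathcal S_1$, $\mathcal S_2$ and $\mathcal S_3$, the constant $I^*$ equals $\log(5/4)$, $\infty$ and $\log(283/256)$, respectively.*

*(ii) If $\lambda<I^*$, there is a fixed $\tilde F$ of the same kind, equal to $F$ outside a bounded interval, with the following property. The models $(F,G)$ and $(\tilde F,G)$ have different overall means, while the total variation distance between the laws of $(\mathbf y_1,\dots,\mathbf y_K)$ tends to zero. No estimator is consistent under both.*

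*(iii) Suppose that $\lambda>I^*$ and that $G$ has compact support in $\mathbb R\times(0,\infty)$. In $\mathcal S_1$, suppose also that $F$ is bounded below. Then estimator (4) converges in probability to $\theta$.*

**Proof.** The statistic at level $p$ has rank $r=1+p(n-1)$. For uniform order statistics, Cramér's theorem for the binomial distribution gives
$$P(U_{(r)}>v)=e^{-n\{I(p,v)+o(1)\}}\quad(p<v<1),\qquad P(U_{(r)}<v)=e^{-n\{I(p,v)+o(1)\}}\quad(0<v<p). \tag{18}$$

(i) Between two adjacent reported levels, $\min_pI(p,u)$ is largest where the two adjacent divergences agree. For levels $0$ and $1/2$, this happens at $u=1/5$, with value $\log(5/4)$. For levels $0$ and $1/4$, it happens at $u=27/283$, with value $\log(283/256)$. For levels $1/4$ and $1/2$, it happens at $u=16/43$, with the smaller value $\log\{43/(24\sqrt3)\}$. The other intervals follow by symmetry. In $\mathcal S_2$, the minimum diverges as $u\to0$.

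(ii) Choose $\delta>0$ and a nondegenerate closed interval in $(0,1)$ on which $\min_pI(p,u)>\lambda+\delta$. Change $\xi$ only inside this interval, keeping it continuous and strictly increasing but increasing its integral. This changes the overall mean.

Generate both models from the same effects and the same uniform variables. Their reports agree unless some reported uniform order statistic falls in the interval. By (18), this has probability at most $5Ke^{-n\{\lambda+\delta+o(1)\}}\to0$.

(iii) Let $p_0$ be the level of $\ell_k$, with $\xi(0)$ denoting the lower endpoint of $F$. Reparametrize so that $\xi(p_0)=0$ and $\xi(1/2)=1$. The support of $G$ remains compact, and
$$\theta=E(\mu)+\zeta E(\sigma),\qquad \zeta=\int_0^1\xi(u)\,du.$$
By (18), $(\ell_k-\mu_k)/\sigma_k$ and $(m_k-\mu_k)/\sigma_k$ lie within any fixed distance of 0 and 1, except with exponentially small probability. They also converge in $L^1$, because their beta kernels tend uniformly to zero away from $p_0$ and $1/2$. It therefore suffices to prove $\hat\zeta\to\zeta$.

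*Pointwise convergence.* Fix $u$ with $u\ge p=p(u)$; the other case is symmetric. The function
$$H(z)=\max\{\mu+\sigma z:(\mu,\sigma)\in\operatorname{supp}G\}$$
is continuous and strictly increasing. Since $\lambda>I^*$, we have $k(u)\to\infty$.

For $v>u$, (18) shows that the expected number of level-$p$ statistics above $H(\xi(v))$ is $o(k(u))$. For $v<u$ and $\varepsilon>0$, the number above $H(\xi(v))-\varepsilon$ is binomial with mean at least $c_\varepsilon KP(U_{(r)}>v)$. Here $c_\varepsilon>0$ is the mass of $G$ near a maximizer. This mean is of larger order than $k(u)$. Hence $Y(u)\to y:=H(\xi(u))$ in probability.

Apart from $o_P(K/n)$ studies, the ratios $\{Y(u)-\ell_k\}/(m_k-\ell_k)$ are therefore within any fixed distance of $(y-\mu_k)/\sigma_k$. The minimum of $(y-\mu)/\sigma$ over the support of $G$ is $H^{-1}(y)=\xi(u)$. Every neighborhood of a minimizer contains a positive fraction of the studies. Thus the $\lceil K/n\rceil$th smallest ratio satisfies $\hat\xi(u)\to\xi(u)$.

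The reported levels and the crossing points in (i) divide $(0,1)$ into finitely many intervals. On each, the formula for $\hat\xi$ is monotone in $u$, and the argument above also applies at endpoints inside $(0,1)$. Consequently, $\int_\varepsilon^{1-\varepsilon}\hat\xi\to\int_\varepsilon^{1-\varepsilon}\xi$ in probability for every $\varepsilon>0$.

*The tails.* Fix a small $\varepsilon$ and consider $n^{-1/2}/2\le u\le\varepsilon$. Here $p(u)=0$ and, for large $n$, $k(u)=\lceil K(1-u)^n\rceil$, which is exponentially large. Each reported minimum exceeds $-C\{1+\xi(u/2)^-\}$ with probability at least
$$(1-u/2)^n\ge4(1-u)^n.$$
The binomial Chernoff bound gives $Y(u)\ge-C\{1+\xi(u/2)^-\}$, except with exponentially small probability. Apply this at the $O(\log n)$ points $2^{-h}\varepsilon$ in the stated range, and use monotonicity.

With probability tending to one, fewer than $K/n$ studies violate $|\ell_k-\mu_k|\le\sigma_k/4$ or $|m_k-\mu_k-\sigma_k|\le\sigma_k/4$. It follows that, with probability tending to one,
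$$-C\{1+\xi(u/4)^-\}\le\hat\xi(u)\le\hat\xi(\varepsilon)\qquad\text{for all }n^{-1/2}\le u\le\varepsilon,$$
where $C$ does not depend on $\varepsilon$. Since $\xi$ is integrable and $\hat\xi(\varepsilon)\to\xi(\varepsilon)$, the contribution of this interval vanishes as $n\to\infty$ and then $\varepsilon\to0$. The upper tail is symmetric. Hence $\hat\zeta\to\zeta$ in probability. ∎
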